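\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\oM{\overline{\mathcal{M}}}
\def\QQ{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\sA{\mathsf{A}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{The exact number of loops of $\lambda$-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Politopoulos and Sauvaget showed that the class $\lambda_k$ on the moduli space of stable curves of genus $g$ is a combination of decorated stable graphs with at most $g-k$ loops. We determine the least possible number of loops for all $g$, all $k$ and any number of markings. It is $k$ if $k\leq g/3$, it is $k-1$ if $g/3<k\leq g/2$, and it is $g-k$ if $k>g/2$. The answer is the same in the Chow ring, in cohomology and modulo numerical equivalence. We also find the optimal bound, uniform in the number of markings, for the product of $\lambda_k$ with a tautological class of given degree.
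\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Tautological rings}

All moduli spaces are complex, and Chow rings have rational coefficients. Assume that $2g-2+n>0$. A stable graph $\Gamma$ of genus $g$ with $n$ legs comes with a gluing morphism
$$
\zeta_\Gamma:\prod_{v}\oM_{g(v),n(v)}\to\oM_{g,n}.
$$
If $\alpha$ is a monomial in the $\psi$ and $\kappa$-classes of the factors, we call $[\Gamma,\alpha]=\zeta_{\Gamma*}\alpha$ a \emph{decorated graph}. Here $\kappa_p=\pi_*\psi_{n+1}^{p+1}$, where $\pi$ forgets the last marking. Decorated graphs span the tautological ring $R^*(\oM_{g,n})\subset A^*(\oM_{g,n})$, see \cite{GraPan}. The \emph{number of loops} of $\Gamma$ is its first Betti number $h^1(\Gamma)$. We study the following filtration, introduced in \cite{PolSau}.

\begin{definition}
Let $R^*_h(\oM_{g,n})$ be the span of the decorated graphs with at most $h$ loops (it is zero for $h<0$). The \emph{loop number} of a tautological class, or of a set of such classes, is the least $h\geq 0$ such that $R^*_h(\oM_{g,n})$ contains it. The \emph{numerical loop number} is defined in the same way modulo numerical equivalence.
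\end{definition}

The numerical loop number is at most the loop number, and the analogous number in cohomology lies between the two. We omit $\oM_{g,n}$ from the notation when it is clear.

\subsection{Hodge classes}

Let $\lambda_k$ be the $k$th Chern class of the Hodge bundle. Using strata of differentials, Politopoulos and Sauvaget proved that $\lambda_{g-i}$ belongs to $R^*_i(\oM_{g,n})$, and more generally that
\begin{equation}\label{eq:PS}
\lambda_k\cdot R^*(\oM_{g,n})\subset R^*_{g-k}(\oM_{g,n})\qquad (0\leq k\leq g),
\end{equation}
see \cite[Theorem 1.2 and Corollary 1.3]{PolSau}. Our main result replaces their bound by the exact value.

\begin{theorem}\label{th:main}
For all $(g,n)$ and all $0\leq k\leq g$, the loop number and the numerical loop number of $\lambda_k$ on $\oM_{g,n}$ are both equal to
$$
\ell(g,k)=\begin{cases}
k&\text{if } k\leq g/3,\\
k-1&\text{if } g/3<k\leq g/2,\\
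g-k&\text{if } k>g/2.
\end{cases}
$$
\end{theorem}

Thus, in positive genus, the bound of $i$ loops for $\lambda_{g-i}$ is optimal exactly when $i<g/2$. In particular we obtain the list of Hodge classes that can be written with trees.

\begin{corollary}\label{cor:trees}
For $1\leq k\leq g$, the class $\lambda_k$ is a linear combination of decorated trees if and only if $k=g$ or $(g,k)=(2,1)$.
\end{corollary}

Theorem~\ref{th:main} will be deduced from the case $d=0$ of the following optimal form of~\eqref{eq:PS}.

\begin{theorem}\label{th:products}
Let $0\leq k\leq g$ and $d\geq 0$. Put $m=k+d$ and
$$
\varepsilon=\begin{cases}
0&\text{if } g\geq 3m,\\
2&\text{if } g\leq \min(2m,\,m+2k)-2,\\
1&\text{otherwise.}
\end{cases}
$$
For every $n$, the loop number of $\lambda_k\cdot R^d(\oM_{g,n})$ is at most $\min(g-k,\,m-\varepsilon)$. For $n\geq 3d+1$, the loop number and the numerical loop number of this space are both equal to $\min(g-k,\,m-\varepsilon)$.
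\end{theorem}

Some condition on $n$ is needed in the last assertion, for dimension reasons. We do not claim that $3d+1$ is the smallest possible threshold.

\subsection{Test cycles}

The upper bounds follow rather quickly from \eqref{eq:PS}, Mumford's formula \cite{Mum} and Pixton's relations \cite{PanPixZvo,Jan}. Most of the paper is devoted to the lower bounds. These must take all tautological relations into account, known or not, so we prove them with test cycles.

The critical case is $g=2k-1$. There we need a cycle of dimension $k$ which is orthogonal to every decorated graph with at most $k-2$ loops, but not to $\lambda_k$. We construct it as a combination of boundary strata that are products of copies of $\oM_{0,3}$, $\oM_{0,4}$ and $\oM_{1,1}$. In Section~\ref{sec:symbols} we record all the tautological intersection numbers of such a cycle in one formula, its \emph{symbol}, by integrating a cohomological field theory (CohFT) with generic parameters. In Section~\ref{sec:construction} we show that certain formulas involving only graphs with one or two vertices are symbols of cycles. The theorems are proved in Section~\ref{sec:proof}.

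\subsection{Relation to earlier work}

Buryak, Gu\'er\'e and Rossi \cite{BurGueRos} predicted that $\lambda_g$ is a combination of trees, in their study of the DR/DZ equivalence conjecture. This prediction was confirmed in \cite{PolSau}. Corollary~\ref{cor:trees} shows that for $g\geq3$ it extends to no other Hodge class of positive degree. The formula for $\lambda_g$ coming from double ramification cycles \cite{JanPanPixZvo}, studied further in \cite{JanWan}, uses graphs with up to $g$ loops.

A lower bound of a different kind is due to Molcho, Pandharipande and Schmitt \cite{MolPanSch}: the class $\lambda_g$ is not a polynomial in divisors for $g\geq 3$. For $k\leq g/3$, the value in Theorem~\ref{th:main} is the one suggested by homological stability, and we refer to \cite{ArcLee,EbeGia} for independence results in low degree. The critical case lies far outside this range, and we do not use stability. Our CohFT is an instance of Givental's construction \cite{Giv2}, in the form given in \cite{PanPixZvo}, and Lemma~\ref{lem:vertices} is a variant of classical formulas in genus $0$ and $1$ (compare \cite{Giv1}).

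%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symbols of elementary cycles}\label{sec:symbols}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we reduce the lower bounds to a problem in multilinear algebra.

\subsection{Strata algebra}

We will use the product formula of \cite[Appendix A]{GraPan}:
\begin{equation}\label{eq:product}
[\Gamma,\alpha]\cdot[\Gamma',\alpha']=\sum_\Delta\Big[\Delta,\ \alpha\alpha'\prod(-\psi-\psi')\Big].
\end{equation}
The sum is over stable graphs $\Delta$ with contractions onto $\Gamma$ and $\Gamma'$ such that every edge of $\Delta$ survives in at least one of them. The product is over the edges that survive in both, and $\psi,\psi'$ are the two cotangent classes of such an edge. We also recall that
\begin{equation}\label{eq:split}
\zeta_\Gamma^*\lambda_k=\sum_{\sum k_v=k}\ \bigotimes_v\lambda_{k_v}.
\end{equation}

A stable graph $\Theta$ is \emph{elementary} if the type $(g(v),n(v))$ of each vertex is $(0,3)$, $(0,4)$ or $(1,1)$. An \emph{elementary cycle} is a rational linear combination of classes $[\Theta,1]$ with $\Theta$ elementary. The dimension of $[\Theta,1]$ is the number of vertices of type $(0,4)$ or $(1,1)$.

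\subsection{A CohFT with generic parameters}

Let $N\geq1$, and let $U_i$ and $E_{ij}=E_{ji}$ be indeterminates, for $1\leq i,j\leq N$. Let $\sA=\QQ(U_i,E_{ij})^N$, with the coordinatewise product. For $a,b\in\sA$ we put
$$
\tau(a)=\sum_i\frac{a_i}{U_i},\qquad \eta(a,b)=\tau(ab),\qquad (\sE a)_i=\sum_j\frac{E_{ij}a_j}{U_j},\qquad T=\sE 1.
$$
The inverse of $\eta$ is the diagonal matrix with entries $U_i$, and $\sE$ is self-adjoint for $\eta$. Since $\kappa_1$ is additive under gluing, the classes
$$
\omega_{g,n}(a^{(1)},\dots,a^{(n)})=\sum_iU_i^{g-1}\exp(T_i\kappa_1)\,a^{(1)}_i\cdots a^{(n)}_i
$$
form a CohFT. This means that they are symmetric, and that their pull-back along $\zeta_\Gamma$ is the product of the classes of the vertices, contracted by $\eta^{-1}$ along the edges. No unit axiom is required.

The series $R(z)=\exp(z\sE)$ satisfies $R(z)R^*(-z)=1$. Hence the $R$-matrix action yields another CohFT $\Omega=R\omega$, see \cite[Section 2.1]{PanPixZvo}. By definition, $\Omega_{g,n}$ is a sum over stable graphs $\Gamma$ and colorings of their vertices by $\{1,\dots,N\}$. The summand is the image under $|\Aut\Gamma|^{-1}\zeta_{\Gamma*}$ of the product of the following factors:
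\begin{itemize}
\item at a vertex $v$ of color $i$, the class $U_i^{g(v)-1}\exp(T_i\kappa_1)$;
\item at a leg that carries $a\in\sA$ and is attached to a vertex of color $i$, the class
$$(\exp(-\psi\sE)a)_i=a_i-\psi\sum_l\frac{E_{il}a_l}{U_l}+\cdots;$$
\item at an edge between vertices of colors $i$ and $j$, the class
$$\sum_{p\geq1}\frac{(-\psi-\psi')^{p-1}}{p!}(\sE^p)_{ij}U_j=E_{ij}-\frac{\psi+\psi'}{2}\sum_l\frac{E_{il}E_{lj}}{U_l}+\cdots.$$
\end{itemize}

Define a trilinear operation $Q$ on $\sA$ and a vector $Y\in\sA$ by
\begin{align}
Q(a,b,c)_i&=\sum_j\frac{E_{ij}}{U_j}(a_i-a_j)(b_i-b_j)(c_i-c_j),\label{eq:Q}\\
Y_i&=12E_{ii}+\sum_j\frac{E_{ij}}{U_j}(U_i-U_j).\label{eq:Y}
\end{align}

\begin{lemma}\label{lem:vertices}
We have $\Omega_{0,3}(a,b,c)=\tau(abc)$, and
$$
\int_{\oM_{0,4}}\Omega_{0,4}(a,b,c,x)=\eta(Q(a,b,c),x),\qquad 24\int_{\oM_{1,1}}\Omega_{1,1}(a)=\eta(Y,a).
$$
\end{lemma}

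\begin{proof}
The first formula is immediate. On $\oM_{0,4}$, the class $\kappa_1$, the four $\psi$-classes and the three boundary points have degree $1$. So the integral equals
$$
\tau(Tabcx)-\sum_{4\text{ terms}}\tau(abc\,\sE x)+\sum_{3\text{ terms}}\tau(ab\,\sE(cx)).
$$
This is the expansion of
$$
\frac12\sum_{i,j}\frac{E_{ij}}{U_iU_j}(a_i-a_j)(b_i-b_j)(c_i-c_j)(x_i-x_j)=\eta(Q(a,b,c),x).
$$
On $\oM_{1,1}$, the classes $\kappa_1$ and $\psi$ have degree $1/24$, and the graph with one edge has two automorphisms. So $24\int\Omega_{1,1}(a)=\sum_i\big(T_ia_i-(\sE a)_i+12E_{ii}a_i/U_i\big)$, which is $\eta(Y,a)$.
\end{proof}

\subsection{Symbols and graph sums}

From now on $a,a',a^{(0)},a^{(1)},\dots$ are \emph{variables}, that is, vectors whose coordinates are new indeterminates. All formulas are considered for all $N\geq 1$ at once. Linear combinations have rational coefficients independent of $N$, and a formula is zero if it vanishes for every $N$.

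Label the markings of $\oM_{g,n+1}$ by $0,\dots,n$. The \emph{symbol} of an elementary cycle $\gamma$ is the vector $\sigma(\gamma)$, multilinear in $a^{(1)},\dots,a^{(n)}$, such that
$$
\eta(a^{(0)},\sigma(\gamma))=\int_\gamma\Omega_{g,n+1}(a^{(0)},\dots,a^{(n)}).
$$

A \emph{prestable graph} is defined like a stable graph, without the stability condition. In particular it is connected. Let $G$ be a prestable graph whose legs $0,\dots,n$ are attached to vertices $v_0,\dots,v_n$. Its \emph{graph sum} is the vector $\langle G\rangle$ such that
\begin{equation}\label{eq:graphsum}
\eta(a^{(0)},\langle G\rangle)=\sum_{c}\ \prod_vU_{c(v)}^{g(v)-1}\prod_{\text{edges }vv'}E_{c(v)c(v')}\prod_{s=0}^na^{(s)}_{c(v_s)},
\end{equation}
where $c$ runs over the colorings of the vertices. The total degree of $\langle G\rangle$ in the $U_i$ and $E_{ij}$ is the genus of $G$. The product of two graph sums in disjoint sets of variables is again a graph sum: one merges the two vertices $v_0$ and adds their genera. The genus, the number of edges and the number of loops are additive under this product.

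\begin{lemma}\label{lem:indep}
The graph sums of pairwise non-isomorphic prestable graphs with legs $0,\dots,n$ are linearly independent.
\end{lemma}

\begin{proof}
In a non-trivial linear combination, choose a graph $G$ with the largest number of vertices, and let $N$ be this number. Consider the monomial of \eqref{eq:graphsum} given by a bijective coloring of $G$. Every vertex carries an edge or a leg, so a monomial determines the set of colors used. Thus any coloring of a graph of the combination which produces this monomial is bijective. The monomial then determines the genera, the edges and the legs, so the graph is $G$. Hence the monomial does not cancel.
\end{proof}

\begin{lemma}\label{lem:reading}
Let $\gamma$ be an elementary cycle of dimension $m$ on $\oM_{g,n+1}$. Then $\sigma(\gamma)$ is a combination of graph sums of genus $g$ with $m$ edges. If $\sigma(\gamma)$ is a combination of graph sums with at least $h$ loops, then $\gamma$ is orthogonal to $R^m_{h-1}(\oM_{g,n+1})$.
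\end{lemma}

\begin{proof}
Call a decoration $\alpha$ \emph{simple} if it contains no $\kappa$-class other than $\kappa_1$, and has degree at most $1$ in the $\psi$-classes of each leg and of each edge. We claim that $\int_\gamma[\Gamma,\alpha]$ vanishes unless $\alpha$ is simple, and that it does not change when a $\psi$-class is moved to the other half of its edge.

To see this, apply \eqref{eq:product} to $[\Gamma,\alpha]\cdot[\Theta,1]$ with $\Theta$ elementary. Each $\Delta$ is elementary. Therefore $\psi^2$ and the $\kappa_p$ with $p\geq2$ vanish on it. Consider now an edge of $\Gamma$, seen as an edge of $\Delta$. If it is contracted in $\Theta$, then both of its halves lie on vertices of type $(0,3)$, and $\psi=\psi'=0$. Otherwise it carries the factor $-\psi-\psi'$, which annihilates both $\psi\psi'$ and $\psi-\psi'$. This proves the claim.

To a graph $\Gamma$ with a simple decoration $\alpha$ we associate a prestable graph $G$. For each factor $\kappa_1$ at a vertex $v$, we join $v$ to a new univalent vertex of genus $0$. We also subdivide each leg and each edge that carries a $\psi$-class by a new bivalent vertex of genus $0$. Then $G$ has the same genus and the same number of loops as $\Gamma$, and its number of edges is the degree of $[\Gamma,\alpha]$. The new vertices are exactly the unstable vertices of $G$. So $G$ determines $(\Gamma,\alpha)$ up to moving $\psi$-classes across edges, and the number $F(G)=\int_\gamma[\Gamma,\alpha]$ is well defined.

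The vertex, leg and edge factors of $\Omega$, together with $T_i=\sum_lE_{il}/U_l$, now give
$$
\sigma(\gamma)=\sum_Gc_G\,F(G)\,\langle G\rangle,
$$
where $G$ runs over the graphs associated to simple decorated graphs of degree $m$. Here $c_G$ is a non-empty sum of non-zero rational numbers, all of sign $(-1)^p$, where $p$ is the number of $\psi$-classes in $\alpha$. So $c_G\neq0$. Under the second hypothesis, Lemma~\ref{lem:indep} gives $F(G)=0$ whenever $h^1(G)<h$.
\end{proof}

\subsection{Admissible vectors}

A \emph{network} is a finite graph, possibly disconnected, with one output leg and with other legs labeled by variables. A variable may be used several times. There are four kinds of vertices, each carrying a symmetric multilinear form:
\begin{itemize}
\item trivalent vertices, with the form $\tau(abc)$;
\item $Q$-vertices, of valency $4$, with the form $\eta(Q(a,b,c),x)$;
\item $Y$-vertices, of valency $1$, with the form $\eta(Y,a)$;
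\item unit vertices, of valency $1$, with the form $\eta(1,a)$.
\end{itemize}
Contracting these forms by $\eta^{-1}$ along the edges gives a linear form at the output leg. The vector dual to it under $\eta$ is the \emph{value} of the network.

\begin{definition}
A vector is \emph{admissible} if it is a linear combination of values of networks. We denote by $\cA$ the space of admissible vectors.
\end{definition}

For a variable $a$, the \emph{contraction} $\tr_a$ is the linear operation which takes the part of degree $2$ in $a$ and replaces $a_ja_l$ by $U_j\delta_{jl}$. On a network with exactly two legs labeled $a$, it joins these legs, and it kills all other networks. Thus $\cA$ contains $1$, $Y$ and the variables, and it is stable under products, under $Q$, under $f\mapsto\tau(f)1$, under contractions and under renaming of variables. For instance $U=(U_i)_i=\tr_a(a\cdot a)$ is admissible.

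Finally we introduce the derivation
$$
\sD=\frac1{12}\sum_iU_i\frac{\partial}{\partial E_{ii}}.
$$

\begin{proposition}\label{pr:criterion}
Let $f\in\cA$ be a combination of graph sums of genus $g$, with legs $0,\dots,n$, with $m=k+d\geq1$ edges, and with at least $h$ loops. If $\sD^kf\neq0$, then the numerical loop number of $\lambda_k\cdot R^d(\oM_{g,n+1})$ is at least $h$.
\end{proposition}

\begin{proof}
We first show that $f$ is the symbol of an elementary cycle. Write $f=\sum_\nu c_\nu f_\nu$, where $f_\nu$ is the value of a network $\nu$. Let $s(\nu)$ be the number of components of $\nu$ that do not contain the output. Specialize this identity for $qN$ colors to $q$ copies of the data for $N$ colors, with $E_{ij}=0$ between different copies. All the forms become direct sums. Thus a component without output is multiplied by $q$. The component of the output keeps its value in each copy, and so do graph sums. It follows that $f=\sum_\nu c_\nu q^{s(\nu)}f_\nu$ for all $q\geq1$. Taking the constant term in $q$, we may assume that all the networks are connected.

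By homogeneity in the variables and in the $E_{ij}$, we may also assume that the input legs of each network are labeled $a^{(1)},\dots,a^{(n)}$, once each, and that the total number of $Q$-vertices and $Y$-vertices is $m$. As $m\geq 1$, a unit vertex is then adjacent to a $Q$-vertex or to a trivalent vertex. In the first case the value is zero by \eqref{eq:Q}. In the second case we erase both vertices and join the two loose ends, which does not change the value.

After removing all unit vertices, each network is an elementary stable graph $\Theta$, in which the $Y$-vertices have genus $1$. By Lemma~\ref{lem:vertices} and the gluing property of $\Omega$, its value is $24^p\sigma([\Theta,1])$, where $p$ is the number of $Y$-vertices. By Lemma~\ref{lem:reading}, the total degree of this value in the $U_i$ and $E_{ij}$ is the genus of $\Theta$. So we may keep only the graphs of genus $g$. We have shown that $f=\sigma(\gamma)$ for an elementary cycle $\gamma$ of dimension $m$ on $\oM_{g,n+1}$. By Lemma~\ref{lem:reading}, $\gamma$ is orthogonal to $R^m_{h-1}$.

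On $\oM_{1,1}$, the class $24\lambda_1$ is the class of the graph with one edge, and its symbol is $U$. By \eqref{eq:split}, the cycle $\lambda_k\gamma$ is therefore elementary, and its symbol is obtained by replacing $Y$ by $U$ at $k$ of the $Y$-vertices of each network, in all possible ways. On the other hand $\sD Y=U$, while $U$, $\eta$ and $Q$ do not depend on the $E_{ii}$. Hence
$$
\sigma(\lambda_k\gamma)=\frac{1}{k!}\,\sD^kf\neq0.
$$
Since $\Omega$ is a combination of decorated graphs, there is $\beta\in R^d$ with $\int_\gamma\lambda_k\beta\neq0$. The class $\lambda_k\beta$ is not numerically equivalent to any element of $R^m_{h-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of admissible vectors}\label{sec:construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A graph with a given number of edges has many loops when it has few vertices. We therefore look for admissible combinations of graph sums with one or two vertices.

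In this section a vector is described by its $i$th coordinate. \emph{The indices $j,l,j_1,j_2,\dots$ are different from $i$}, in sums as well, unless stated otherwise. We write
$$
u=U_i,\qquad E_j=E_{ij},\qquad \partial_jb=b_j-b_i,\qquad S_j=u+U_j,
$$
and
\begin{equation}\label{eq:C}
C_{jl}=u+U_j\delta_{jl}=\tr_a(\partial_ja\,\partial_la).
\end{equation}
In particular $C_{jj}=S_j$.

\subsection{A filtration by order of vanishing}

For an integer $r$, let $\cF^r$ be the span of the expressions
\begin{equation}\label{eq:F}
\phi_j=\tr\big(f_i\,E_j^e\,\partial_jb^{(1)}\cdots\partial_jb^{(t)}\big),\qquad e,t\geq0,\quad t-2e\geq r,
\end{equation}
where $f,b^{(1)},\dots,b^{(t)}\in\cA$ and $\tr$ is a possibly empty composition of contractions. One may think of $E_j$ as having a double pole along $j=i$. Renaming the contracted variables shows that $\cF^r\cF^{r'}\subset\cF^{r+r'}$. We have
$$
E_j\in\cF^{-2},\qquad S_j\in\cF^2,\qquad u=-\tr_a(a_i\,\partial_ja)\in\cF^1,\qquad U_j=S_j-u\in\cF^1.
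$$

\begin{lemma}\label{lem:sum}
If $\phi\in\cF^1$, then $\sum_j\phi_j/U_j$ is admissible. If $\phi\in\cF^0$, then $\sum_j\phi_j$ is admissible.
\end{lemma}

\begin{proof}
The second assertion follows from the first, as $U_j\in\cF^1$. Since $\cA$ is stable under products and contractions, it suffices to treat
$\phi_j=E_j^e\,\partial_jb^{(1)}\cdots\partial_jb^{(t)}$ with $t\geq2e+1$. We use induction on $e$.

If $e=0$, we may include the term $j=i$ in the sum, because $t\geq1$. Expanding the differences then gives a combination of vectors $f\,\tau(f')$ with $f,f'\in\cA$.

If $e\geq1$, denote the first three vectors $b^{(s)}$ by $b,b',b''$, and let $a$ be a new variable. The admissible vector $f=b''Q(b,b',a)-Q(b,b',b''a)$ has coordinates
$$
f_i=\sum_l\frac{E_l}{U_l}\,\partial_lb\,\partial_lb'\,\partial_lb''\,a_l.
$$
Therefore $E_j\,\partial_jb\,\partial_jb'\,\partial_jb''=\tr_a(f_i\,\partial_ja)$. This replaces $(e,t)$ by $(e-1,t-2)$.
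\end{proof}

We now set
\begin{gather*}
L=12uE_{ii},\qquad y_j=2uE_j,\qquad\theta_j=E_jS_j,\\
Z=L-\sum_ly_l,\qquad z_j=\sum_{l\neq j}y_l,\qquad\rho_j=Z-\theta_j,\qquad\mu_j=uz_j.
\end{gather*}
Note that $\theta\in\cF^0$, and that $L=y_j+\theta_j+\rho_j+z_j$ for each $j$.

\begin{lemma}\label{lem:orders}
The vectors $Z$ and $uL$ are admissible. Moreover $\rho\in\cF^1$ and $\mu\in\cF^2$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:Y} gives $Z=uY_i-\sum_lu\theta_l/U_l$. We also have $uL=uZ+\sum_l2u^2E_l$. Both are admissible by Lemma~\ref{lem:sum}. Next, \eqref{eq:C} gives
\begin{align*}
\rho_j&=uY_i-\sum_l\frac{C_{jl}\theta_l}{U_l}=uY_i-\tr_a\Big(\partial_ja\sum_l\frac{\theta_l\,\partial_la}{U_l}\Big),\\
\frac{\mu_j}{2}&=\sum_lE_lC_{jl}^2-E_jS_j^2=\tr_a\tr_{a'}\Big(\partial_ja\,\partial_ja'\sum_lE_l\,\partial_la\,\partial_la'\Big)-E_jS_j^2.
\end{align*}
The sums over $l$ on the right are admissible by Lemma~\ref{lem:sum}. So these expressions lie in $\cF^1$ and $\cF^2$ respectively.
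\end{proof}

\subsection{Balanced monomials}

Lemma~\ref{lem:sum} does not apply to $y$, which is only known to lie in $\cF^{-1}$. However, for $j\neq l$ a factor $u$ can be written as $C_{jl}$, and then it provides one order of vanishing in each of the two indices. This allows us to sum the monomials in the $y_j$ in which no exponent exceeds half of the degree. We write $\sum^*$ for a sum over pairwise distinct indices $j_1,\dots,j_r$.

\begin{lemma}\label{lem:balanced}
Let $e_1\geq0$ and $e_2,\dots,e_r\geq1$ be integers with sum $p$. Assume that $2e_1<p$ and that $2e_s\leq p$ for $s\geq2$. Then for $\epsilon\in\{0,1\}$ the following vector is admissible:
$$
\sideset{}{^*}\sum\frac{\theta_{j_1}^\epsilon}{U_{j_1}}\,y_{j_1}^{e_1}\cdots y_{j_r}^{e_r}.
$$
\end{lemma}

\begin{proof}
We first construct a multigraph on $\{1,\dots,r\}$ with $p$ edges, with no self-edge, and with degrees
$$
2e_1+1,\quad2e_2-1,\quad2e_3,\ \dots,\ 2e_r.
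$$
List the vertices in increasing order, each repeated according to its degree, and join the entries in positions $t$ and $t+p$ for $1\leq t\leq p$. No self-edge appears, because all degrees are at most $p$.

We may assume that there is an edge $\{1,q\}$ with $q\geq3$. Indeed, if there is none, then there is an edge $\{1,2\}$. The vertex $2$ has degree less than $p$, so there is also an edge $\{q,q'\}$ with $q,q'\geq3$. We replace these two edges by $\{1,q\}$ and $\{2,q'\}$.

Single out one such edge $\{1,q\}$. For arbitrary indices $j_1,\dots,j_r$, put
$$
P=\theta_{j_1}^\epsilon\prod_{s=1}^rE_{j_s}^{e_s}\cdot\big(C_{j_2j_2}C_{j_1j_q}-C_{j_1j_2}C_{j_2j_q}\big)\prod_{\text{other edges }\{s,t\}}C_{j_sj_t}.
$$
This expression has three properties.
\begin{enumerate}
\item It vanishes if $j_1=j_2$.
\item For pairwise distinct indices, it equals $U_{j_2}u^p\theta_{j_1}^\epsilon\prod_sE_{j_s}^{e_s}$.
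\item Write each factor $C$ as in \eqref{eq:C}, with its own variable. Then $P$ is a difference of two contractions of products $\phi^{(1)}_{j_1}\cdots\phi^{(r)}_{j_r}$, with $\phi^{(1)},\phi^{(2)}\in\cF^1$ and $\phi^{(s)}\in\cF^0$ for $s\geq3$. Indeed, the factors $C$ contribute $2e_s+1$ differences $\partial_{j_s}$ for $s=1,2$, and $2e_s$ differences for $s\geq3$.
\end{enumerate}
Let $\chi=\prod_{t=3}^r\big(1-\sum_{s<t}\delta_{j_sj_t}\big)$. When $j_1\neq j_2$, this is $1$ if the indices are pairwise distinct and $0$ otherwise, as one sees by considering the first repetition. By (1) and (2), the vector of the statement equals
$$
2^p\sum_{j_1,\dots,j_r}\frac{\chi P}{U_{j_1}U_{j_2}}.
$$
Now expand $\chi$. Each term identifies some of the indices $j_t$ with $t\geq3$, each with a single earlier index. So $j_1$ and $j_2$ remain independent summation indices. By (3), we get a combination of contractions of products of sums over one index. In each product, two sums have the form $\sum_j\phi_j/U_j$ with $\phi\in\cF^1$, and the others have the form $\sum_j\phi_j$ with $\phi\in\cF^0$. We conclude by Lemma~\ref{lem:sum}.
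\end{proof}

\begin{lemma}\label{lem:K}
For $p\geq0$, the vector
$$
K_p=\sum_{e}\frac{p!}{\prod_je_j!}\Big(\frac1u+\sum_{j:\,2e_j=p}\frac1{U_j}\Big)\prod_jy_j^{e_j}
$$
is admissible. Here $e=(e_j)_{j\neq i}$ runs over the families of non-negative integers with sum $p$ such that $2e_j\leq p$ for all $j$.
\end{lemma}

\begin{proof}
We have $K_0=\tau(1)$. For $p\geq1$, we group the terms according to the partition $e_1\geq\dots\geq e_r\geq1$ formed by the non-zero exponents. Then $r\geq2$, and it suffices to show that
\begin{equation}\label{eq:Kpart}
\sideset{}{^*}\sum\Big(\frac1u+\sum_{s:\,2e_s=p}\frac1{U_{j_s}}\Big)y_{j_1}^{e_1}\cdots y_{j_r}^{e_r}
\end{equation}
is admissible.

\medskip\noindent\underline{\textit{Case $2e_2<p$.}} We have $(1/u+1/U_j)\,y_j=2\theta_j/U_j$. So Lemma~\ref{lem:balanced}, applied to $(e_1-1,e_2,\dots,e_r)$ with $\epsilon=1$, shows that
$\sum^*(1/u+1/U_{j_1})\prod_sy_{j_s}^{e_s}$ is admissible. This is \eqref{eq:Kpart} if $2e_1=p$. If $2e_1<p$, we subtract $\sum^*U_{j_1}^{-1}\prod_sy_{j_s}^{e_s}$, which is admissible by the same lemma with $\epsilon=0$.

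\medskip\noindent\underline{\textit{Case $2e_2=p$.}} Here $r=2$ and $e_1=e_2=p/2$. Then \eqref{eq:Kpart} equals
$$
2^p\sum_{j,l}\frac{(E_jE_l)^{p/2}\,C_{jl}^{p-1}\,(C_{jj}C_{ll}-C_{jl}^2)}{U_jU_l}.
$$
Indeed, the last factor is $0$ for $j=l$ and is $U_jU_l+uU_j+uU_l$ otherwise. By \eqref{eq:C}, the numerator is a difference of contractions of products $\phi_j\phi'_l$ with $\phi,\phi'\in\cF^1$. So Lemma~\ref{lem:sum} applies.
\end{proof}

\subsection{Symbols with two vertices}

Fix $k\geq1$. In the expansion of $(y+t+z)^k$, let $P^>(y,t,z)$ be the sum of the terms in which the exponent of $y$ exceeds that of $z$. Let $P^=(y,t,z)$ be the sum of the terms in which these exponents are equal. We put
$$
W_j(t,z)=\frac{U_j}{u}P^>(y_j,t,z)-P^=(y_j,t,z),
$$
and we define the vector $H_k$ by
\begin{equation}\label{eq:H}
(H_k)_i=\frac{L^k}{u}-\sum_j\frac{W_j(\theta_j,\,L-y_j-\theta_j)}{U_j}.
\end{equation}

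\begin{proposition}\label{pr:H}
The vector $H_k$ is admissible. It is a combination of graph sums of genus $2k-1$, with $k$ edges and at least $k-1$ loops. As a polynomial in $E_{ii}$, its $i$th coordinate has leading term $12^kU_i^{k-1}E_{ii}^k$.
\end{proposition}

\begin{proof}
We start with the identity
\begin{equation}\label{eq:expand}
\frac{L^k}{u}-\sum_j\frac{W_j(Z,z_j)}{U_j}=\sum_{p=0}^k\binom kpZ^{k-p}K_p.
\end{equation}
To check it, expand $L^k=(Z+\sum_jy_j)^k$ and consider a term $Z^{k-p}\prod_jy_j^{e_j}$. It occurs in $P^>(y_j,Z,z_j)$ if $2e_j>p$, and in $P^=(y_j,Z,z_j)$ if $2e_j=p$, with the same multinomial coefficient. If $2e_j>p$ for some $j$, then $2e_l<p$ for all other $l$, and the term cancels on the left. Otherwise it is multiplied by $1/u+\sum_{j:\,2e_j=p}1/U_j$, as on the right.

The vector \eqref{eq:expand} is admissible by Lemmas~\ref{lem:orders} and~\ref{lem:K}. By Lemma~\ref{lem:sum}, the admissibility of $H_k$ will follow if we show that
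\begin{equation}\label{eq:diff}
W_j(\theta_j+\rho_j,\,z_j)-W_j(\theta_j,\,z_j+\rho_j)\in\cF^1.
\end{equation}
We compute in the ring $\QQ[u^{\pm1},S,E,\rho,\mu]$, where $u,S,E,\rho,\mu$ are independent indeterminates of weights $1,2,-2,1,2$. The elements
$$
y=2uE,\qquad\theta=ES,\qquad z=\mu/u
$$
have weights $-1,0,1$. Since $U_j=S_j-u$, the two terms of \eqref{eq:diff} are obtained by evaluating
$$
\frac Su\,P^>-(P^>+P^=)
$$
at the triples $(y,\theta+\rho,z)$ and $(y,\theta,z+\rho)$. In both cases no negative power of $u$ remains, by the conditions on the exponents in $P^>$ and $P^=$.

Both triples have the same sum $L=y+\theta+\rho+z$, and their entries have weights at least $-1,0,1$ respectively. Thus, for either triple, $L^k-P^>$ has only terms of weight $\geq0$, and $L^k-P^>-P^=$ has only terms of weight $\geq1$. As $S/u$ has weight $1$, both evaluations agree with $(S/u-1)L^k$ up to terms of weight $\geq1$. Their difference is therefore a polynomial in $u,S,E,\rho,\mu$ all of whose monomials have weight $\geq1$. But $u,S_j,E_j,\rho_j,\mu_j$ lie in $\cF^1,\cF^2,\cF^{-2},\cF^1,\cF^2$ respectively, by Lemma~\ref{lem:orders}. This proves \eqref{eq:diff}.

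It remains to describe $H_k$. The numerator $W_j(\theta_j,L-y_j-\theta_j)$ is a polynomial, homogeneous of degree $k$ in $(U_i,U_j)$ and of degree $k$ in $(E_{ii},E_{ij})$. It is divisible by $E_{ij}$, because each term of $P^>$ or $P^=$ contains $y$ or $t$. This gives the leading term in $E_{ii}$.

If the sum in \eqref{eq:H} is extended to $j=i$, it becomes a combination of graph sums with two vertices and $k$ edges, in which the genera of the vertices add up to $k$. These graphs have $k-1$ loops and genus $2k-1$. The added term and $L^k/u$ are multiples of $U_i^{k-1}E_{ii}^k$, which is the graph sum of one vertex of genus $k-1$ with $k$ self-edges.
\end{proof}

\begin{remark}
We have $H_1=Y$. For $k=2$, the descriptions by graph sums and by networks read
\begin{align*}
(H_2)_i&=144uE_{ii}^2+\sum_j\frac{48u^2E_{ii}E_j-(11u^2+10uU_j+3U_j^2)E_j^2}{U_j}\\
&=uY_i^2+2Y_i\sum_j\frac{u\theta_j}{U_j}+\sum_{j,l}\frac{E_jE_l\,C_{jl}\,(S_jS_l-4C_{jl}^2)}{U_jU_l}.
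\end{align*}
By Proposition~\ref{pr:criterion}, this identity shows that $\lambda_2$ is not a combination of trees in genus $3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Loop numbers of Hodge classes}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first collect some properties of the filtration. Let $b_m\in R^m(\oM_{g,n})$ be the class of the undecorated graph with one vertex and $m$ self-edges, with $b_m=0$ if $m>g$. Every other decorated graph of degree $m$ has at most $m-1$ loops. Hence
\begin{equation}\label{eq:bouquet}
R^m=R^m_m=R^m_{m-1}+\QQ\, b_m.
\end{equation}

\begin{lemma}\label{lem:fil}
The filtration has the following properties.
\begin{enumerate}
\item We have $R^*_h\cdot R^*_{h'}\subset R^*_{h+h'}$.
\item A class $\beta$ and its pull-back $\pi^*\beta$ have the same loop number and the same numerical loop number.
\item For $m\geq0$, we have $\lambda_m-\lambda_1^m/m!\in R^m_{m-2}$ and $R^m=R^m_{m-1}+\QQ\lambda_1^m$.
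\item If $g<3m$, then $R^m(\oM_{g,n})=R^m_{m-1}(\oM_{g,n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In \eqref{eq:product}, every edge of $\Delta$ survives in $\Gamma$ or in $\Gamma'$. So $H_1(\Delta)\to H_1(\Gamma)\oplus H_1(\Gamma')$ is injective.

(2) We follow \cite[Lemma 3.1]{PolSau}. The operations $\pi^*$, $\pi_*$ and multiplication by $\psi_{n+1}$ preserve the filtration, and also numerical equivalence. It remains to use $\pi_*(\psi_{n+1}\pi^*\beta)=(2g-2+n)\beta$.

(3) By Mumford's formula \cite{Mum}, the Chern characters $\ch_p$ of the Hodge bundle vanish for even $p>0$, and are combinations of decorated graphs with at most one edge for odd $p$. So $\lambda_m-\lambda_1^m/m!$ is a combination of products of at most $m-2$ elements of $R^*_1$, and we apply (1). The same formula gives $24\lambda_1-b_1\in R^1_0$. By \eqref{eq:product}, $b_1b_{m-1}$ is a positive multiple of $b_m$ modulo $R^m_{m-1}$. By induction the same holds for $\lambda_1^m$, and we conclude by \eqref{eq:bouquet}.

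(4) By \eqref{eq:bouquet} and (2), we may assume that $m\leq g$ and $n\geq1$. For $A=(a_1,\dots,a_n)\in\{0,1\}^n$ with $3m>g-1+\sum a_s$, Pixton's relation $\mathcal R^m_{g,A}$ is a combination of decorated graphs of degree $m$ which vanishes in cohomology \cite[Theorem 1]{PanPixZvo} and in the Chow ring \cite{Jan}. In its definition, each vertex has a variable $\zeta$ with $\zeta^2=1$. The vertex, leg and edge factors have constant terms $1$, $\zeta^{a_s}$ and $60\zeta'\zeta''-84$. One extracts the coefficient of $\prod_v\zeta_v^{g(v)-1}$ and divides by $2^{h^1(\Gamma)}|\Aut\Gamma|$.

Take $A=(a_1,0,\dots,0)$ with $a_1\equiv g-m-1 \pmod 2$. The inequality holds because $3m>g$. The coefficient of $b_m$ in the relation is $(-24)^m/(4^mm!)\neq0$. So $b_m\in R^m_{m-1}$.
\end{proof}

\begin{proposition}\label{pr:upper}
With the notation of Theorem~\ref{th:products}, we have $\lambda_k\cdot R^d\subset R^m_{m-\varepsilon}$ for every $n$.
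\end{proposition}

\begin{proof}
For $\varepsilon=0$ this is \eqref{eq:bouquet}, and for $\varepsilon=1$ it is Lemma~\ref{lem:fil}(4). Assume that $\varepsilon=2$, so that $g\leq2m-2$ and $g\leq3k+d-2$. By Lemma~\ref{lem:fil}(3), it suffices to consider $\lambda_k\beta$ for three kinds of classes $\beta\in R^d$.

If $\beta\in R^d_{d-2}$, then $\lambda_k\beta\in R^k_k\cdot R^d_{d-2}\subset R^m_{m-2}$.

If $\beta=[\Gamma,\alpha]$ with $h^1(\Gamma)=d-1$, then $\sum_vg(v)=g-d+1<3k$. So in each term of \eqref{eq:split} some vertex satisfies $g(v)<3k_v$. At this vertex $\lambda_{k_v}$ lies in $R^*_{k_v-1}$ by Lemma~\ref{lem:fil}(4), and at the other vertices it lies in $R^*_{k_v}$. After multiplying by $\alpha$ and gluing, we obtain graphs with at most $(d-1)+(k-1)=m-2$ loops.

If $\beta=\lambda_1^d$, then Lemma~\ref{lem:fil}(1) and (3) give $k!\,\lambda_k\beta\equiv\lambda_1^m\equiv m!\,\lambda_m$ modulo $R^m_{m-2}$. The class $\lambda_m$ is zero if $m>g$. Otherwise it lies in $R^m_{g-m}$ by \eqref{eq:PS}, and $g-m\leq m-2$.
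\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{th:main} and~\ref{th:products}]
The upper bound of Theorem~\ref{th:products} follows from \eqref{eq:PS} and Proposition~\ref{pr:upper}. It remains to bound the numerical loop number from below. By Lemma~\ref{lem:fil}(2), it is enough to do so for some number of markings not exceeding $3d+1$. We may assume that $m\geq1$.

For $0\leq k\leq g$, consider the vector
$$
f_{g,k}=\begin{cases}
U^{g-3k}(UL)^k&\text{if } 3k\leq g,\\
U^{g-2k+1}H_k&\text{if } 2k\leq g<3k,\\
Y^{2k-g-1}H_{g-k+1}&\text{if } g<2k.
\end{cases}
$$
It is admissible by Lemma~\ref{lem:orders} and Proposition~\ref{pr:H}. The vector $U$ is the graph sum of a vertex of genus $1$. The vector $UL$ is a multiple of the graph sum of a vertex of genus $2$ with one self-edge. Finally $Y=H_1$. By Proposition~\ref{pr:H} and additivity, $f_{g,k}$ is a combination of graph sums of genus $g$, with one leg, $k$ edges and at least $\ell(g,k)$ loops. Its $i$th coordinate involves no diagonal variable other than $E_{ii}$, and its leading term in $E_{ii}$ is $12^kU_i^{g-k}E_{ii}^k$. Therefore
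\begin{equation}\label{eq:Df}
\sD^kf_{g,k}=k!\,U^g.
\end{equation}

\medskip\noindent\underline{\textit{Case $d=0$ or $g\geq2m-1$.}} Here $m\leq g$, and $\sD^kf_{g,m}\neq0$ because $\sD^mf_{g,m}\neq0$. Proposition~\ref{pr:criterion} gives the lower bound $\ell(g,m)$ on $\oM_{g,1}$. If $g\geq2m-1$, this bound is $m-\varepsilon$. Otherwise $d=0$, and it is $g-k$.

\medskip\noindent\underline{\textit{Case $d\geq1$ and $g\leq2m-2$.}} For $e\geq1$, put
$$
(X_e)_i=\sum_j\frac{E_{ij}^e}{U_j}\prod_{s=1}^{2e+1}\big(a^{(s)}_j-a^{(s)}_i\big).
$$
The term $j=i$ is zero, so $X_e$ is admissible by Lemma~\ref{lem:sum}, and $\sD X_e=0$. It is a combination of graph sums with two vertices of genus $0$ joined by $e$ edges. All its coordinates are non-zero for $N\geq2$.

Let $h=\min(d-1,g-k)$, and consider
$$
f=f_{g-h,k}\cdot X_{h+1}\cdot\underbrace{X_1\cdots X_1}_{d-h-1},
$$
where the factors $X$ use disjoint sets of variables. This admissible vector is a combination of graph sums of genus $g$, with $3d-h+1$ legs, $m$ edges and at least $\ell(g-h,k)+h$ loops. By \eqref{eq:Df}, we have $\sD^kf\neq0$. So Proposition~\ref{pr:criterion} gives the lower bound $\ell(g-h,k)+h$. There are three possibilities.
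\begin{itemize}
\item If $h=g-k$, the bound is $g-k$.
\item If $h=d-1$ and $g-h\geq3k$, then $\varepsilon=1$, and the bound is $k+h=m-1$.
\item If $h=d-1$ and $g-h<3k$, then $\varepsilon=2$ and $\ell(g-h,k)=\min(k-1,\,g-h-k)$. The bound is $\min(m-2,\,g-k)$.
\end{itemize}
This completes the proof of Theorem~\ref{th:products}.

For $d=0$ we have $\min(g-k,\,k-\varepsilon)=\ell(g,k)$. This gives Theorem~\ref{th:main} for $n\geq1$, and the case $n=0$ follows from Lemma~\ref{lem:fil}(2).
\end{proof}

\end{document}
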